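\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Hamilton-Jacobi equations with an arbitrary dissipative term on classical and non-commutative Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove comparison and existence for Hamilton-Jacobi equations on Wasserstein spaces which contain the generator of an arbitrary semigroup of contractions. The Hamiltonian need not be convex and the semigroup need not be a gradient flow. The result holds on the space of non-commutative laws as well, where it gives the well-posedness of equations involving the free Laplacian in any number of variables. We also prove the convergence of discrete games and of particle systems, and deduce that, for dissipative diffusions on the torus, the law of large numbers implies a large deviation principle.
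\end{abstract}

\section{Introduction}

Large deviations of random matrices and mean field control lead to Hamilton-Jacobi (HJ) equations on a Wasserstein space $(\M,\W)$ of the form
\begin{equation}\label{hj}
-\partial_tU-LU+H(t,\mu,D_\mu U)=0\quad\text{in }[0,T)\times\M .
\end{equation}
The Hamiltonian $H$ is continuous, whereas the operator $L$, which describes the uncontrolled dynamics, is singular. For the Dyson equation and for the heat equation, $LU(\mu)$ is respectively
\[
\frac12\iint\frac{D_\mu U(\mu)(x)-D_\mu U(\mu)(y)}{x-y}\,\mu(dx)\mu(dy)
\quad\text{and}\quad
\int\operatorname{div}_xD_\mu U(\mu)\,d\mu .
\]
Bertucci and Lions \cite{BL} recently treated the case $L=0$ without compactness, by means of a non-linear Stegall's lemma. For $L\neq0$, as they point out in \cite{BL2}, a general theory is missing. Each operator comes with its own notion of solution and its own tool, such as an entropy, a Fourier metric or an approximation by particles.

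We show in this article that one property of $L$ is enough: it should be the derivative along a continuous semigroup $(S_t)_{t\geq0}$ on $\M$ such that
\begin{equation}\label{contr}
\W(S_t\mu,S_t\nu)\leq e^{\kappa t}\,\W(\mu,\nu).
\end{equation}
Under this condition and the usual continuity assumptions on $H$, which need not be convex, equation \eqref{hj} is well posed. Besides the two operators above, this covers porous medium equations, L\'evy noises, scalar conservation laws and the Boltzmann equation for Maxwell molecules. It also covers the analogue of the Dyson equation for several matrices, namely the free heat flow on the space of non-commutative laws. That space is not separable and laws of matrices are not dense in it \cite{GJNS}, which rules out the usual compactness and finite-dimensional arguments.

The difficulty is the following. Doubling the variables produces the derivatives of $\W^2(S_t\mu,S_s\nu)$ in $t$ and in $s$ separately, while \eqref{contr} only controls the diagonal $t=s$. We get around this by inserting a third point, half way between $\mu$ and $\nu$, and by letting it follow the semigroup. The sub-solution and the super-solution are both tested against this single trajectory. Near a maximum, the geometry of the space forces their gradients to agree, and this is why no convexity of $H$ is needed.

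Section \ref{sec:prel} contains the setting and the definitions. In Section \ref{sec:stegall} we prove a perturbed optimization result which is compatible with the semigroup. We use it in Section \ref{sec:mild} to follow sub-solutions along trajectories. Comparison and existence (Theorems \ref{thm:comp} and \ref{thm:exist}) are proved in Section \ref{sec:comp}. In Section \ref{sec:conv} we identify the solution as the limit of discrete games and of particle systems.

\subsection*{Bibliographical comments}

On Banach spaces, HJ equations containing the generator of a non-linear contraction semigroup were solved by Tataru \cite{Tat} and by Crandall and Lions \cite{CL}. Our result is the Wasserstein counterpart of theirs. It does not follow from them by lifting to random variables. Only a special class of semigroups can be lifted \cite{CSS}, and those which spread a Dirac mass, like the heat and Dyson flows, are not in this class.

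Gradient flows with a quadratic Hamiltonian were studied by Feng and Kurtz \cite{FKu}, Feng and Katsoulakis \cite{FKa}, and Conforti, Kraaij and Tonon \cite{CKT}. The Dyson case is treated by Bertucci, Lions and Souganidis \cite{BLS}, who also consider singular terminal data. For the heat operator we refer to \cite{Cos,SY,DS,DJS,BL2}; non-convex Hamiltonians are allowed in \cite{DJS,BL2}. HJ equations in non-commutative variables were introduced by Gangbo, Jekel, Nam and Palmer \cite{GJNP}, with a class of test functions different from ours. To our knowledge, no comparison principle was known for them in several variables when the free Laplacian is present.

We borrow several classical ideas. Measuring the distance to a trajectory goes back to \cite{Tat}. The iteration in Section \ref{sec:stegall} is that of Borwein and Preiss \cite{BP}. We also use the sup-convolutions of Lasry and Lions \cite{LL}, Ishii's version of Perron's method \cite{Ish}, and the approach to monotone schemes of Barles and Souganidis \cite{BS}. The truncation in Section \ref{sec:unb} comes from Alvarez \cite{Alv} and \cite{BL}.

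We do not treat second order derivatives in the measure, such as those created by a common noise. Nor do we prove a large deviation principle for several random matrices: the non-commutative equation is well posed, but the convergence result of Section \ref{sec:part} does not apply to it.

\subsection*{Notation}

For $p\in(1,\infty)$, $\mathcal P_p(\R^d)$ and $\mathcal P_p(\T^d)$ are the $p$-Wasserstein spaces over $\R^d$ and over the torus, and $\mathcal L(X)$ is the law of $X$.

A tracial algebra is a von Neumann algebra with a faithful normal tracial state. It is called separable if its $L^2$ space is. Two $d$-tuples of self-adjoint $L^2$ elements have the same law if a trace preserving isomorphism between the algebras they generate maps one to the other. The set of these laws is $\Sigma_d$. It carries the distance of Biane and Voiculescu \cite{BV}, which is the infimum of $\|X-Y\|_2$ over all realizations of two laws in a common tracial algebra.

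We write $\partial^+$ and $\partial^-$ for the Fr\'echet super and sub-differentials in the space variable. The abbreviations u.s.c. and l.s.c. stand for upper and lower semi continuous, and $u^*$, $u_*$ are the corresponding envelopes.

\section{Preliminary results and definitions}\label{sec:prel}

We treat all the spaces above at once. Let $E$ be a uniformly convex and uniformly smooth real Banach space. The derivative $J:E\to E^*$ of $\frac12\|\cdot\|^2$ is odd, uniformly continuous on bounded sets, and satisfies $\|JX\|=\|X\|$. Moreover, for $a,b$ in a bounded set,
\begin{equation}\label{uc}
\tfrac12\|a\|^2+\tfrac12\|b\|^2-\big\|\tfrac{a+b}2\big\|^2\to0\quad\Longrightarrow\quad\|a-b\|\to0 .
\end{equation}
Let $G$ be a group of affine isometries of $E$. We denote by $[X]$ the orbit of $X$, we call $X$ a lift of $[X]$, and we let $\M$ be the set of orbits. We assume that the infimum
\[
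\W([X],[Y])=\inf_{\gamma\in G}\|X-\gamma Y\|
\]
is always attained. Thus every lift of $\mu$ has a nearest lift of $\nu$, at distance $\W(\mu,\nu)$. By lifting rapidly Cauchy sequences, we see that $(\M,\W)$ is a complete metric space. Functions on $\M$ are identified with invariant functions on $E$.

\begin{proposition}\label{prop:spaces}
The spaces $\mathcal P_p(\R^d)$, $\mathcal P_p(\T^d)$ and $\Sigma_d$ are of this form.
\end{proposition}

\begin{proof}
For $\mathcal P_p(\R^d)$, take $E=L^p(\Omega,\R^d)$, where $\Omega$ is an uncountable product of copies of $[0,1]$, and let $G$ be the group of automorphisms of the measure algebra. Two variables with the same law $\mu$ depend on countably many coordinates. Add one more coordinate. By Rokhlin's theorem, the resulting factor is isomorphic to $(\R^d\times[0,1],\mu\otimes dx)$, with either variable as the first projection. Hence orbits are laws, and the infimum is attained because optimal couplings exist. For the torus, add to $G$ the translations by $\mathbb Z^d$-valued elements of $E$.

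For $\Sigma_d$, start from a tracial algebra which contains a copy of every separable one, for instance their tensor product. A trace preserving isomorphism between two subalgebras is implemented by a unitary in a larger tracial algebra, the HNN extension \cite{FV}. Perform these extensions successively for all isomorphisms between separable subalgebras, and repeat the whole operation up to the first uncountable ordinal, taking inductive limits at limit stages. Call $\A$ the result. A separable subalgebra of $\A$ lies in some earlier stage. So every separable tracial algebra embeds in $\A$, and does so uniquely up to unitary conjugation.

Take $E=L^2(\A)_{sa}^d$ and let $G$ be the unitary group, acting by conjugation. Orbits are then laws. To attain the infimum, take the ultraproduct of a minimizing sequence of realizations, and embed in $\A$ the separable algebra generated by the two resulting tuples.
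\end{proof}

In all that follows, $(S_t)_{t\geq0}$ is a semigroup of maps of $\M$, with $S_0=\mathrm{Id}$, such that $t\mapsto S_t\mu$ is continuous for each $\mu$ and \eqref{contr} holds for some $\kappa\geq0$. A trajectory on $[s,t]\subset[0,T]$ is a curve $\nu_r=S_{r-s}\nu_s$. Here are some examples.
\begin{enumerate}
\item On $\mathcal P_2(\R^d)$, the gradient flow of a densely defined l.s.c. energy which is semiconvex along generalized geodesics \cite{AGS}.
\item On $\mathcal P_p(\R^d)$, the convolution with a L\'evy process having a moment of order $p$.
\item On $\mathcal P_2(\R^3)$, the homogeneous Boltzmann equation for Maxwell molecules \cite{Tan}.
\item On $\mathcal P_p(\R)$, the flow for which the distribution function is the entropy solution of a scalar conservation law with Lipschitz flux \cite{BBL}.
\item On $\Sigma_d$, the free heat flow $S_t[X]=[X+\sqrt t\,\mathbf s]$, where $\mathbf s$ is a standard semicircular family free from $X$. Choosing $\mathbf s$ free from an optimal pair $(X,Y)$ gives \eqref{contr} with $\kappa=0$, and clearly $\W(\mu,S_t\mu)\leq\sqrt{dt}$. The generator is half the free Laplacian. For $d=1$ this is the Dyson flow.
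\end{enumerate}

The Hamiltonian is a function $H:[0,T]\times E\times E^*\to\R$ which is invariant under the natural action of $G$. In the examples, this means that $H(t,X,P)$ depends only on $t$ and on the joint law of $(X,P)$. We assume that
\begin{equation}\label{H1}
\begin{gathered}
H\text{ is bounded and uniformly continuous}\\
\text{on }[0,T]\times E\times\{\|P\|\leq R\}\text{ for every }R,
\end{gathered}
\end{equation}
and that, for some modulus of continuity $\omega_H$,
\begin{equation}\label{H2}
|H(t,X,P)-H(t,Y,P)|\leq\omega_H\big((1+\|P\|)\|X-Y\|\big).
\end{equation}
On $\mathcal P_p(\R^d)$ one can take $H=\E[h(X,P,\mathcal L(X))]$, where $h(\cdot,0,\cdot)$ is bounded and, for $p'=p/(p-1)$ and a concave modulus $\omega$,
\begin{align*}
|h(x,q,\mu)-h(x,q',\mu)|&\leq C(1+|q|+|q'|)^{p'-1}|q-q'|,\\
|h(x,q,\mu)-h(y,q,\nu)|&\leq\omega\big((1+|q|)(|x-y|+\W(\mu,\nu))\big).
\end{align*}

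We now define solutions. A forward neighborhood of $(s,\mu)$ is a set $[s,s+r)\times\{\W(\cdot,\mu)<r\}$ with $s<s+r\leq T$. A test function is a continuous function which is locally Lipschitz in the space variable, uniformly in time. It touches $u$ from above at $z$ if $u-\phi$ is maximal at $z$ over a forward neighborhood of $z$. The operator $\partial_t+L$ is represented by
\[
\D^+\phi(t,\mu)=\limsup_{h\downarrow0}\frac{\phi(t+h,S_h\mu)-\phi(t,\mu)}h,\qquad\D^-\phi=-\D^+(-\phi).
\]
A test function $\phi$ on a forward neighborhood is an \emph{upper barrier} if there is $\eta>0$ such that, at each point $(t,\mu)$ of its domain,
\begin{equation}\label{barrier}
-\D^+\phi(t,\mu)+H(t,X,P)\geq\eta
\end{equation}
for some lift $X$ of $\mu$ and some $P\in\partial^+\phi(t,X)$.

\begin{definition}\label{def:visc}
An u.s.c. function $u:[0,T]\times\M\to\R$ is a viscosity sub-solution to \eqref{hj} if no upper barrier touches it from above. A function $v$ is a viscosity super-solution if $-v$ is a sub-solution for the Hamiltonian $\check H(t,X,P)=-H(t,X,-P)$. A viscosity solution is both.
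\end{definition}

If a smooth $\phi$ touches a sub-solution from above, the definition gives the usual inequality $-\partial_t\phi-L\phi+H(t,X,D\phi)\leq0$. The maximum of two sub-solutions is clearly a sub-solution. Since $\check H$ satisfies \eqref{H1} and \eqref{H2}, each statement on sub-solutions has a counterpart for super-solutions. The next lemma shows in particular that classical solutions are viscosity solutions.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Suppose that $-\D^-\phi(t,\mu)+H(t,X,P)\leq0$ for some lift $X$ of $\mu$ and some $P\in\partial^-\phi(t,X)$. Then no upper barrier touches $\phi$ from above at $(t,\mu)$.
\item Let $f:\M\to\R$ be Lipschitz and $\tau\leq T$. For $C$ large enough, no upper barrier touches $(t,\mu)\mapsto f(S_{\tau-t}\mu)-C(\tau-t)$ from above at a time $t<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ touch from above at $(t,\mu)$. In the first case $\D^+\chi\geq\D^-\phi$ at this point. By invariance, \eqref{barrier} for $\chi$ may be written at the lift $X$, where $\partial^+\chi\subset\{P\}$. So it fails. In the second case $\D^+\chi\geq C$, while the elements of $\partial^+\chi$ have norm at most $e^{\kappa T}\mathrm{Lip}(f)$. We conclude by \eqref{H1}.
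\end{proof}

\section{A variant of Stegall's lemma along a semigroup}\label{sec:stegall}

As in \cite{BL}, we create points of maximum by adding a perturbation which has small super-differentials. Here it must also be harmless for $\partial_t+L$, although we have no formula for $L$. We build it from the following functions. For $z=(s,\nu)$, set
\[
d_z(t,\mu)=e^{-2\kappa(t-s)}\W^2(\mu,S_{t-s}\nu)\ \text{ if }t\geq s,\qquad d_z(t,\mu)=+\infty\ \text{ if }t<s .
\]
This function is l.s.c., and it is a test function on $[s,T]\times\M$. By \eqref{contr}, it is non-increasing along trajectories. If $X$ is any lift of $\mu$ and $Y$ is a nearest lift of $S_{t-s}\nu$, then
\begin{equation}\label{superd}
2e^{-2\kappa(t-s)}J(X-Y)\in\partial^+d_z(t,X).
\end{equation}
This element has norm at most $2\sqrt{d_z(t,\mu)}$.

\begin{theorem}\label{thm:stegall}
Let $f:[0,T]\times\M\to[-\infty,\infty)$ be u.s.c., with $\sup f$ finite, and let $\delta>0$. There exist a point $\bar z=(\bar t,\bar\mu)$ and a test function $\psi$ on $[\bar t,T]\times\M$ such that:
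\begin{enumerate}
\item $f(\bar z)\geq\sup f-\delta$, and $\bar z$ maximizes $f-\psi$ on $[\bar t,T]\times\M$;
\item $\psi$ is non-increasing along trajectories;
\item for all $(t,\mu)$ close to $\bar z$ with $t\geq\bar t$, and every lift $X$ of $\mu$, the set $\partial^+\psi(t,X)$ contains an element of norm at most $3\sqrt\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f_0=f$ and choose $z_0$ with $f(z_0)\geq\sup f-\delta$. Given $f_n$ and $z_n=(t_n,\mu_n)$, set $f_{n+1}=f_n-2^{-n}d_{z_n}$. Since $f_{n+1}(z_n)=f_n(z_n)$, we can choose $z_{n+1}$ with
\[
f_{n+1}(z_{n+1})\geq\max\big\{f_n(z_n),\ \sup f_{n+1}-\delta8^{-n-1}\big\}.
\]
For $m>n$ we then have
\[
2^{-n}d_{z_n}(z_m)\leq f_n(z_m)-f_m(z_m)\leq\sup f_n-f_n(z_n)\leq\delta8^{-n}.
\]
In particular $(t_n)$ is non-decreasing, with some limit $\bar t$, and
\[
\W(\mu_m,S_{t_m-t_n}\mu_n)\leq e^{\kappa T}2^{-n}\sqrt\delta .
\]
For each fixed $n$, the sequence $S_{t_m-t_n}\mu_n$ converges as $m\to\infty$. Hence $(\mu_m)$ is a Cauchy sequence. Let $\bar\mu$ be its limit, so that $d_{z_n}(\bar z)\leq\delta4^{-n}$.

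Set $\psi=\sum_n2^{-n}d_{z_n}$. The trajectories issued from the points $z_n$ stay in a fixed bounded set on $[\bar t,T]$. So $\psi$ is a test function there, and the second property holds. Since $f_n$ is u.s.c.,
\[
f_n(\bar z)\geq\limsup_mf_n(z_m)\geq\lim_mf_m(z_m)=\lim_m\sup f_m\geq\sup(f-\psi).
\]
Letting $n\to\infty$ shows that $\bar z$ maximizes $f-\psi$. Taking $n=0$ gives $f(\bar z)\geq f(z_0)$.

Finally, since $J$ is uniformly continuous on bounded sets, the elements \eqref{superd} can be summed. This gives an element of $\partial^+\psi(t,X)$ of norm at most $2\sum_n2^{-n}\sqrt{d_{z_n}(t,\mu)}$. This bound is continuous on $[\bar t,T]\times\M$ and is at most $\frac83\sqrt\delta$ at $\bar z$.
\end{proof}

\section{On sup-convolutions along trajectories}\label{sec:mild}

This section turns the viscosity property into an inequality in which $L$ no longer appears. For $k>0$ set $k_t=ke^{-2\kappa t}$. For bounded functions $u$ and $v$, define
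\[
u^k(t,Y)=\sup_{X\in E}\Big\{u(t,X)-\frac{k_t}2\|X-Y\|^2\Big\},\qquad v_k=-(-v)^k .
\]
We say that $X$ is $\eta$-optimal for $u^k(t,Y)$ if it realizes this supremum up to $\eta$, and we set
\[
H^k_\eta[u](t,Y)=\inf\big\{H\big(t,X,k_tJ(X-Y)\big):\ X\text{ is $\eta$-optimal for }u^k(t,Y)\big\}.
\]
These functions depend only on $t$ and $[Y]$. An $\eta$-optimal $X$ satisfies $\frac{k_t}2\|X-Y\|^2\leq2\sup|u|+\eta$. So $H^k_\eta[u]$ is bounded, by \eqref{H1}.

\begin{definition}\label{def:mild}
A bounded function $u$ is a mild sub-solution to \eqref{hj} if, for all $k,\eta>0$ and every trajectory $(\nu_r)_{r\in[s,t]}$,
\begin{equation}\label{mild}
u^k(t,\nu_t)\geq u^k(s,\nu_s)+(t-s)\inf_{r\in[s,t]}H^k_\eta[u](r,\nu_r).
\end{equation}
A function $v$ is a mild super-solution if $-v$ is a mild sub-solution for $\check H$.
\end{definition}

\begin{theorem}\label{thm:mild}
A bounded viscosity sub-solution is a mild sub-solution.
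\end{theorem}

\begin{proof}
Let $c$ be the infimum in \eqref{mild}, and suppose that \eqref{mild} fails. Then there is $c'<c$ such that
\begin{equation}\label{fail}
u^k(t,\nu_t)-c't<u^k(s,\nu_s)-c's .
\end{equation}
Let $\phi(r,\mu)=\frac{k_r}2\W^2(\mu,\nu_r)+c'r$. We apply Theorem \ref{thm:stegall} to the function $f$ equal to $u-\phi$ on $[s,t]\times\M$ and to $-\infty$ elsewhere. We have $\sup f(r,\cdot)=u^k(r,\nu_r)-c'r$, so \eqref{fail} gives $\bar t<t$ when $\delta$ is small. Thus $\phi+\psi$ touches $u$ from above at $\bar z$. We shall reach a contradiction by showing that it is an upper barrier near $\bar z$.

By \eqref{contr}, $\D^+(\phi+\psi)\leq c'$. Let $(r,\mu)$ be close to $\bar z$, with $r\geq\bar t$. Take a lift $X$ of $\mu$ and a nearest lift $Y$ of $\nu_r$. Then $\partial^+(\phi+\psi)(r,X)$ contains an element
\[
P=k_rJ(X-Y)+Q,\qquad\|Q\|\leq3\sqrt\delta .
\]
Let $\bar X$ and $\bar Y$ be lifts of $\bar\mu$ and $\nu_{\bar t}$ which are nearest to $X$ and $Y$ respectively. As $(r,\mu)\to\bar z$, the distances $\|X-\bar X\|$ and $\|Y-\bar Y\|$ tend to $0$, and so $\|\bar X-\bar Y\|\to\W(\bar\mu,\nu_{\bar t})$. Since $\bar\mu$ maximizes $f(\bar t,\cdot)$, the point $\bar X$ is $\eta$-optimal for $u^k(\bar t,\bar Y)$ once $(r,\mu)$ is close enough to $\bar z$. Hence
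\[
H\big(\bar t,\bar X,k_{\bar t}J(\bar X-\bar Y)\big)\geq c .
\]
The bound on $\|\bar X-\bar Y\|$ given by $\eta$-optimality does not depend on $\delta$. So, if $\delta$ is small, \eqref{H1} gives $H(r,X,P)\geq(c+c')/2$ in a forward neighborhood of $\bar z$. This is \eqref{barrier}, with the constant $(c-c')/2$.
\end{proof}

The following consequence of \eqref{mild} replaces continuity in time.

\begin{lemma}\label{lem:prop}
Let $u$ be a mild sub-solution with $|u|\leq K$.
\begin{enumerate}
\item For each $k$ there is $C_k$ such that $u^k(t,\nu_t)+C_kt$ is non-decreasing along every trajectory.
\item For each $\eps>0$ there is $h>0$ with the following property. For all $\mu$ and $0\leq t-s\leq h$, there exists $\mu'$ such that
\[
\W(\mu',S_{t-s}\mu)\leq\eps,\qquad u(t,\mu')\geq u(s,\mu)-\eps .
\]
\end{enumerate}
The constants $C_k$ and $h$ depend on $u$ only through $K$.
\end{lemma}

\begin{proof}
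The first assertion is \eqref{mild} with $\eta=1$. For the second, choose $k$ with $\frac{k_T}2\eps^2\geq2K+\eps$, and then $h$ with $C_kh<\eps$. We get
\[
u^k(t,S_{t-s}\mu)\geq u^k(s,\mu)-C_kh>u(s,\mu)-\eps .
\]
So some $\mu'$ satisfies $u(t,\mu')-\frac{k_t}2\W^2(\mu',S_{t-s}\mu)>u(s,\mu)-\eps$, and both inequalities follow.
\end{proof}

\section{Comparison principle and existence of solutions}\label{sec:comp}

\subsection{Main result}

Given two bounded functions $u$ and $v$, set
\[
\Delta(t)=\lim_{\eps\to0}\ \sup\big\{u(t,\mu)-v(t,\nu):\ \W(\mu,\nu)\leq\eps\big\}.
\]
This is also the decreasing limit of $\sup_Y(u^k-v_k)(t,Y)$ as $k\to\infty$.

\begin{theorem}\label{thm:comp}
Let $u$ be a bounded sub-solution and $v$ a bounded super-solution to \eqref{hj}, each in either the viscosity or the mild sense. Then $\Delta(t)\leq\Delta(T)$ for all $t\in[0,T]$. In particular, if $u(T,\cdot)\leq g\leq v(T,\cdot)$ for some uniformly continuous $g$, then $u\leq v$.
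\end{theorem}

\begin{proof}
By Theorem \ref{thm:mild} we may assume that $u$ and $v$ are mild. Adding a constant to $v$, we may also assume that $\Delta(T)=0$. Suppose that $\Delta(t)>0$ for some $t$. For $\lambda>0$, define
\[
\Phi(t,X,Y,X')=u(t,X)-v(t,X')-\frac{k_t}2\big(\|X-Y\|^2+\|Y-X'\|^2\big)-\lambda(T-t),
\]
\[
w(t,Y)=\sup_{X,X'}\Phi=(u^k-v_k)(t,Y)-\lambda(T-t),\qquad M_k=\sup\Phi .
\]
We fix $\lambda$ so small that the decreasing limit $M=\lim_kM_k$ is positive. We are going to show that $w$ cannot decrease along a trajectory which starts near its maximum.

\medskip
\emph{Step 1: choice of the parameters.} Given $\delta>0$, call $(t,X,Y,X')$ good if $\Phi\geq M_k-3\delta$ there. Write $a=X-Y$ and $b=Y-X'$. At a good point,
\begin{align}
\tfrac{k_t}4\big(\|a\|^2+\|b\|^2\big)&\leq M_{k/2}-M_k+3\delta,\label{good1}\\
k_t\Big(\tfrac12\|a\|^2+\tfrac12\|b\|^2-\big\|\tfrac{a+b}2\big\|^2\Big)&\leq3\delta.\label{good2}
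\end{align}
The first inequality is obtained by replacing $k$ with $k/2$ in $\Phi$. The second is obtained by replacing $Y$ with $(X+X')/2$.

By \eqref{good1}, the quantity $(1+k_t\|a\|)\|X-X'\|$ is small when $k$ is large and $\delta$ is small. Using \eqref{H2}, we fix $k$ such that $w(T,\cdot)\leq M/2$ and such that, for all small $\delta$, good points satisfy $\|a\|,\|b\|\leq1$ and
\begin{equation}\label{Hclose}
H(t,X',k_tJa)\leq H(t,X,k_tJa)+\lambda/4 .
\end{equation}
Using \eqref{H1}, we then fix $\sigma\in(0,1)$ such that, when $\|a\|\leq1$, the quantity $H(t,X,k_tJa)$ changes by at most $\lambda/4$ if each of $t$, $X$, $a$ is moved by at most $5\sigma$. Finally, using \eqref{good2} and \eqref{uc}, we fix a small $\delta<M/2$ such that
\begin{equation}\label{ab}
\|a-b\|\leq\sigma\quad\text{at every good point.}
\end{equation}

\medskip
\emph{Step 2: a short time interval.} Let $s<T$, and let $(\nu_r)$ be a trajectory with $w(s,\nu_s)>M_k-\delta$. We claim that there is $h>0$ such that
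\begin{equation}\label{gain}
w(t,\nu_t)\geq w(s,\nu_s)+\tfrac\lambda4(t-s)\quad\text{for }s\leq t\leq\min(s+h,T).
\end{equation}
Choose a lift $Y_0$ of $\nu_s$ and points $X_0$, $X_0'$ with $\Phi(s,X_0,Y_0,X_0')>M_k-\delta$. Let $a_0$ and $b_0$ be the corresponding differences. We apply the second part of Lemma \ref{lem:prop} to $u$ at $[X_0]$ and to $-v$ at $[X_0']$, and we use the continuity of the three trajectories issued from $[X_0]$, $[Y_0]$ and $[X_0']$. This gives $h\leq\sigma$ with the following property. For each $r\in[s,\min(s+h,T)]$, there are $X_1,Y_1,X_1'$, depending on $r$ and within distance $\sigma$ of $X_0,Y_0,X_0'$ respectively, such that
\[
[Y_1]=\nu_r,\qquad\Phi(r,X_1,Y_1,X_1')\geq M_k-2\delta .
\]

Let $X$ be any $\delta$-optimal point for $u^k(r,Y_1)$. Then $(r,X,Y_1,X_1')$ is good. Applying \eqref{ab} to this point and to $(s,X_0,Y_0,X_0')$, we find
\begin{align*}
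\|(X-Y_1)-a_0\|&\leq\|(X-Y_1)-(Y_1-X_1')\|+\|(Y_1-X_1')-b_0\|+\|b_0-a_0\|\\
&\leq4\sigma,
\end{align*}
and therefore $\|X-X_0\|\leq5\sigma$. Setting $c=H(s,X_0,k_sJa_0)$, the choice of $\sigma$ yields
\[
H\big(r,X,k_rJ(X-Y_1)\big)\geq c-\lambda/4 .
\]

Now let $X'$ be any $\delta$-optimal point for $(-v)^k(r,Y_1)$. Then $(r,X_1,Y_1,X')$ is good, so $\|(Y_1-X')-a_0\|\leq3\sigma$ and $\|X'-X_0'\|\leq5\sigma$. Together with \eqref{Hclose}, this yields
\[
H\big(r,X',k_rJ(Y_1-X')\big)\leq H(s,X_0',k_sJa_0)+\lambda/4\leq c+\lambda/2 .
\]
We can now write \eqref{mild} for $u$ and for $-v$, with $\eta=\delta$:
\begin{align*}
u^k(t,\nu_t)&\geq u^k(s,\nu_s)+(c-\lambda/4)(t-s),\\
v_k(t,\nu_t)&\leq v_k(s,\nu_s)+(c+\lambda/2)(t-s).
\end{align*}
Subtracting gives \eqref{gain}.

\medskip
\emph{Step 3: conclusion.} Take a trajectory on $[t_0,T]$ with $w(t_0,\nu_{t_0})>M_k-\delta$. Consider the set of times $t$ such that $w(t,\nu_t)\geq w(t_0,\nu_{t_0})$. It contains its supremum, because $w(t,\nu_t)+Ct$ is non-decreasing for some $C$, by Lemma \ref{lem:prop}. By Step 2, this supremum is $T$. Hence
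\[
M/2\geq w(T,\nu_T)>M_k-\delta>M/2,
\]
which is a contradiction.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:exist}
Let $g:\M\to\R$ be bounded and uniformly continuous. There is a unique bounded viscosity solution $U$ to \eqref{hj} with $U(T,\cdot)=g$. It is also the unique mild solution with this terminal value, and each $U(t,\cdot)$ is uniformly continuous.
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{thm:comp}. So does uniform continuity, by taking $u=v=U$. To prove existence, let $C_0=\sup|H(\cdot,\cdot,0)|$. Let $\mathcal F$ be the set of bounded viscosity sub-solutions $u$ such that $u(T,\cdot)\leq g$ and $u\geq-\sup|g|-C_0T$. It contains $-\sup|g|-C_0(T-t)$. Set $U=(\sup\mathcal F)^*$.

Let $f_-\leq g\leq f_+$ be bounded and Lipschitz. By Lemma \ref{lem:basic}, the stability of sub-solutions under maxima and Theorem \ref{thm:comp}, there is $C$ such that
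\[
f_-(S_{T-t}\mu)-C(T-t)\leq U(t,\mu)\leq f_+(S_{T-t}\mu)+C(T-t).
\]
So $\mathcal F$ is uniformly bounded, and $U=U_*=g$ at time $T$.

For a point $z=(s,\mu)$ with $s<T$, we write $B_r=[s,s+r]\times\{\W(\cdot,\mu)\leq r\}$, where $r<T-s$, and $e(t,\nu)=t-s+d_z(t,\nu)$. We have $e(z)=0$ and $\D^+e\leq1$. On $B_r$, the function $e$ has bounded super-differentials at every lift. On $B_r\setminus B_{r/2}$, it has a positive lower bound.

\medskip
\emph{Step 1: $U$ is a sub-solution.} Suppose that an upper barrier $\phi$ satisfies $\phi\geq U$ on $B_r$, with equality at $z$. Shrinking $r$, we may assume that $\phi$ is Lipschitz in space around $B_r$. By \eqref{H1}, $\phi+\theta e$ is still an upper barrier for a small $\theta>0$.

There are $u_n\in\mathcal F$ and $z_n\to z$ with $u_n(z_n)\to U(z)$. The second part of Lemma \ref{lem:prop} allows us to move to time $s$ those $z_n$ which lie in the past. So we may assume that $z_n\in B_r$.

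Apply Theorem \ref{thm:stegall} to $f=u_n-\phi-\theta e$, extended by $-\infty$ outside $B_r$. We have $f\leq-\theta e$, and $\sup f\geq-\delta$ for large $n$. Hence $\theta e(\bar z)\leq2\delta$. For small $\delta$, it follows that $\bar z\in B_{r/2}$ and that $\phi+\theta e+\psi$ is an upper barrier near $\bar z$. It touches $u_n$ from above, which is impossible. Thus $U$ is the largest element of $\mathcal F$.

\medskip
\emph{Step 2: $U_*(z)=\lim_{r\to0}\inf_{B_r}U$.} We have to show that values from the past do not lower $U_*(z)$. Suppose that $U\geq m$ on $B_r$. For $\Lambda$ large, the function $f=m-\Lambda\min(\W(\cdot,\mu),r)$ is below $U(s,\cdot)$. For $t\leq s$, replace $U(t,\nu)$ with
\[
\max\big\{U(t,\nu),\ f(S_{s-t}\nu)-C(s-t)\big\}.
\]
By Lemma \ref{lem:basic}, the new function belongs to $\mathcal F$ for large $C$, so it equals $U$. The second term of the maximum tends to $m$ as $(t,\nu)\to z$. Hence $U_*(z)\geq m$.

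\medskip
\emph{Step 3: $U_*$ is a super-solution.} If not, there are $z$, $r$, $\eta>0$ and a test function $\phi\leq U_*$ on $B_r$, with equality at $z$, such that $-\D^-\phi+H(t,X,P)\leq-\eta$ at each point of $B_r$, for some lift $X$ and some $P\in\partial^-\phi(t,X)$. We may again assume that these $P$ are bounded.

For small $\theta>0$, the function $\tilde\phi=\phi-\theta e+\delta$ satisfies the first condition of Lemma \ref{lem:basic} on $B_r$. For small $\delta>0$, we also have $\tilde\phi<U$ on $B_r\setminus B_{r/2}$. Replacing $U$ with $\max(U,\tilde\phi)$ on the closed set $B_r$ thus gives an element of $\mathcal F$. Since $\tilde\phi(z)=U_*(z)+\delta$, Step 2 shows that this element exceeds $U$ somewhere, which is impossible.

Theorem \ref{thm:comp} now gives $U\leq U_*$, so $U$ is a viscosity solution.
\end{proof}

Applied to the last example of Section \ref{sec:prel}, the two theorems give the following.

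\begin{corollary}
Let $d\geq1$ and let $L$ be the generator of the free heat flow on $\Sigma_d$. For every Hamiltonian satisfying \eqref{H1} and \eqref{H2}, equation \eqref{hj} satisfies the comparison principle. It has a unique bounded viscosity solution for each bounded and uniformly continuous terminal value.
\end{corollary}

\subsection{Extensions}

\subsubsection{Unbounded solutions}\label{sec:unb}

For convex Hamiltonians, the sub-solution may have any growth.

\begin{corollary}
Assume that $H$ is convex in $P$. Let $u$ be a viscosity sub-solution, and let $v$ be a viscosity super-solution which is bounded from below. Suppose that $u(T,\cdot)\leq g\leq v(T,\cdot)$, where $g$ is bounded from below and $\min(g,A)$ is uniformly continuous for every $A$. Then $u\leq v$.
\end{corollary}

\begin{proof}
Subtracting $C_0$ from $H$ and adding $C_0(T-t)$ to $u$ and $v$, we may assume that $H(\cdot,\cdot,0)\leq0$. Then $H(t,X,P/\theta)\geq H(t,X,P)/\theta$ for $\theta\in(0,1]$. Let $\beta$ be smooth, with $0<\beta'\leq1$, $\beta\leq A+1$, and $\beta(x)=x$ for $x\leq A$.

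Suppose that an upper barrier $\phi$ touches $\beta(u)$ from above, with equal values at the contact point. Then $\chi=\beta^{-1}\circ\phi$ touches $u$ from above. With $\theta=\beta'(\chi)$ and $P$ as in \eqref{barrier}, we have $P/\theta\in\partial^+\chi$ and
\[
-\D^+\chi+H(t,X,P/\theta)\geq\theta^{-1}\big(-\D^+\phi+H(t,X,P)\big)\geq\eta .
\]
This is impossible, so $\beta(u)$ is a sub-solution. For large $C$, we apply Theorem \ref{thm:comp} to
\[
\max\{\beta(u),\inf\beta(g)-C(T-t)\}\quad\text{and}\quad\min\{v,A+1+C(T-t)\},
\]
which are separated by $\beta(g)$ at time $T$. This gives $\beta(u)\leq v$, and we let $A\to\infty$.
\end{proof}

\subsubsection{Stationary equations}

Let $H$ be independent of $t$ and consider
\begin{equation}\label{stat}
U-LU+H(\mu,D_\mu U)=0\quad\text{in }\M .
\end{equation}
We say that $u$ is a sub-solution if, for every $T$, the function $e^{-t}u$ is a viscosity sub-solution to \eqref{hj} with the Hamiltonian $e^{-t}H(X,e^tP)$. Super-solutions are defined in the same way.

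\begin{corollary}
A bounded sub-solution to \eqref{stat} is below any bounded super-solution. There is a unique bounded solution, and it is uniformly continuous.
\end{corollary}

\begin{proof}
Theorem \ref{thm:comp}, applied to $e^{-t}u$ and $e^{-t}v$, gives $\Delta(0)\leq e^{-T}\Delta(0)$. Hence $\Delta(0)\leq0$.

Let $R_Tg$ be the value at time $0$ of the solution with terminal value $e^{-T}g$. By comparison, $R_T$ is an $e^{-T}$-contraction of the space of bounded uniformly continuous functions. By uniqueness, $R_{T+T'}=R_TR_{T'}$. These maps therefore have a common fixed point, which solves \eqref{stat}.
\end{proof}

\section{Convergence of games and of particle systems}\label{sec:conv}

In this section $U$ is the solution given by Theorem \ref{thm:exist}, and we assume that
\begin{equation}\label{unif}
\lim_{t\to0}\ \sup_\mu\W(\mu,S_t\mu)=0 .
\end{equation}
This holds for the heat, Dyson and free heat flows, and whenever $\M$ is compact.

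Let $\M_n\subset\M$ be such that $\W(\mu,\M_n)$ is bounded uniformly in $\mu$ and $n$. Let $u_n$ be uniformly bounded functions on $[0,T]\times\M_n$. We define $u_n^k$ and $H^k_\eta[u_n]$ on $[0,T]\times\M$ as before, with the constraint $[X]\in\M_n$. We say that $(u_n)$ is \emph{consistent} if, for each $k$ and $\eta$, the pairs $(u_n,H)$ and $(-u_n,\check H)$ satisfy \eqref{mild} up to an error which tends to $0$ uniformly over all trajectories.

\begin{theorem}\label{thm:stab}
If $(u_n)$ is consistent and $\sup_{\M_n}|u_n(T,\cdot)-g|\to0$, then $\sup_{[0,T]\times\M_n}|u_n-U|\to0$.
\end{theorem}

\begin{proof}
By symmetry, it suffices to exclude that $\sup(u_n-U)$ stays above a positive constant along a subsequence. We follow the proof of Theorem \ref{thm:comp} with $u=u_n$ and $v=U$, and we write $w_n$ and $M_k^n$ for the corresponding quantities. After a further extraction, $M_k^n\to M_k$ for each $k\in2^{\mathbb N}$. For small $\lambda$ we have $M=\lim_kM_k>0$.

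Step 1 holds with the same $k$, $\sigma$ and $\delta$ for all large $n$. For a given $\eps$, the second part of Lemma \ref{lem:prop} holds for $u_n$ on $\M_n$ when $n$ is large, because its proof only needs the strict inequality $C_kh<\eps$. In Step 2, this lemma is used with an $\eps$ which depends only on $k$, $\sigma$ and $\delta$. By \eqref{unif}, we can therefore choose $h$ independently of $n$ and of the trajectory. So \eqref{gain} holds up to an error which tends to $0$ uniformly.

Now take a trajectory which starts at a time $s_n$ with $w_n\geq M_k^n-1/n$. At time $t_n=\min(s_n+h,T)$ we get
\[
w_n\geq M_k^n+\tfrac\lambda4(t_n-s_n)-o(1).
\]
For large $n$, this contradicts $w_n\leq M_k^n$ if $t_n=s_n+h$, and $w_n(T,\cdot)\leq M/2$ if $t_n=T$.
\end{proof}

To check consistency we shall use the following observation. For fixed $k$ and $\eta$, the $\eta$-optimal points lie at a uniformly bounded distance from $Y$. Hence $u_n^k$ is Lipschitz in $Y$, uniformly in $n$. Moreover, an $\eta/2$-optimal point remains $\eta$-optimal under uniformly small changes of $Y$ and of the coefficient $k_t$.

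\subsection{Games in discrete time}

Let $A$ and $B$ be balls of $E$ centered at $0$. Let $\ell(X,\alpha,\beta)$ be bounded, and uniformly continuous in $X$, uniformly in $\alpha\in A$ and $\beta\in B$. We assume that $\ell$ is invariant, $G$ acting on $\alpha$ and $\beta$ through its linear parts. The Hamiltonian
\[
H(X,P)=\sup_{\alpha\in A}\inf_{\beta\in B}\big\{-\langle P,\alpha+\beta\rangle-\ell(X,\alpha,\beta)\big\}
\]
satisfies \eqref{H1} and \eqref{H2}. For $h=T/n$ and $t_i=ih$, define $u_n(T,\cdot)=g$ and, for $t\in[t_i,t_{i+1})$,
\begin{equation}\label{scheme}
u_n(t,X)=\inf_{\alpha\in A}\sup_{\beta\in B}\Big\{h\,\ell(X,\alpha,\beta)+u_n\big(t_{i+1},S_h[X+h(\alpha+\beta)]\big)\Big\}.
\end{equation}
For the free heat flow, this is the value of a game played on the Euler scheme of the free stochastic differential equation $dX_t=(\alpha_t+\beta_t)dt+d\mathbf s_t$. For $B=\{0\}$ it is a control problem.

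\begin{corollary}
The functions $u_n$ converge uniformly to $U$.
\end{corollary}

\begin{proof}
The functions $u_n$ are uniformly bounded. Let $(\nu_r)$ be a trajectory and $Y$ a lift of $\nu_{t_i}$. Let $X$ be $h^2$-optimal for $u_n^k(t_i,Y)$, and set $P=k_{t_i}J(X-Y)$. For $Z=X+h(\alpha+\beta)$, \eqref{contr} gives
\begin{align*}
u_n(t_{i+1},S_h[Z])&\leq u_n^k(t_{i+1},\nu_{t_{i+1}})+\tfrac{k_{t_i}}2\|Z-Y\|^2\\
&=u_n^k(t_{i+1},\nu_{t_{i+1}})+\tfrac{k_{t_i}}2\|X-Y\|^2+h\langle P,\alpha+\beta\rangle+o(h),
\end{align*}
with a uniform $o(h)$. Inserting this in \eqref{scheme}, we obtain
\[
u_n^k(t_{i+1},\nu_{t_{i+1}})\geq u_n^k(t_i,\nu_{t_i})+hH(X,P)-o(h).
\]
Summing over $i$ gives \eqref{mild} between grid times, up to a uniform $o(1)$. For general $s\leq t$, we round both times down to the grid and start the trajectory from $\nu_s$ at the rounded time. By \eqref{unif} and the observation above, this costs another uniform $o(1)$. The same argument applies to $-u_n$, and we conclude by Theorem \ref{thm:stab}.
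\end{proof}

\subsection{Particle systems and large deviations}\label{sec:part}

Let $\M=\mathcal P_2(\T^d)$. We identify $x\in(\R^d)^N$ with the random variable equal to $x_i$ on the $i$-th cell of a fixed partition of $\Omega$ into $N$ equal parts. Then $[x]$ is the empirical measure of $x$, and the gradient in $E^*$ of a function $u(x)$ is $ND_xu$. Let $\M_N$ be the set of these empirical measures.

For each $N$, let $(\xi^x_t)_{t\geq0}$ be a Feller process on $(\T^d)^N$ started from $x$. We make two assumptions.
\begin{enumerate}
\item[(a)] For all $x$, $y$ and $t$, there is a coupling such that
\[
\E\,\W^2([\xi_t^x],[\xi_t^y])\leq e^{2\kappa t}\,\W^2([x],[y]).
\]
\item[(b)] If $[x^N]\to\mu$ and $t_N\to t$, then $[\xi^{x^N}_{t_N}]\to S_t\mu$ in probability.
\end{enumerate}
Nothing else is required of the generators, which may be singular. For example, Dyson's Brownian motion on the circle satisfies (b), see \cite{CeL}. It also satisfies (a): its potential is convex on ordered configurations, and optimal matchings on the circle preserve the cyclic order.

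\begin{theorem}\label{thm:part}
Let $u_N$ be uniformly bounded functions on $[0,T]\times(\T^d)^N$, symmetric in $x$, with $u_N$ and $D_xu_N$ continuous. Suppose that they solve the $N$-particle HJ equation, in the sense that for $s\leq t$
\begin{equation}\label{duhamel}
u_N(s,x)=\E\Big[u_N(t,\xi^x_{t-s})-\int_s^tH\big(r,\xi^x_{r-s},ND_xu_N(r,\xi^x_{r-s})\big)dr\Big].
\end{equation}
If $\sup_x|u_N(T,x)-g([x])|\to0$, then $\sup_{t,x}|u_N(t,x)-U(t,[x])|\to0$.
\end{theorem}

\begin{proof}
We check consistency. Fix $k$, $\eta$ and a trajectory $(\nu_r)_{r\in[s,t]}$, and let $c$ be the infimum in \eqref{mild} for $u_N$.

The distance between two elements of $\M_N$ is realized by a permutation. So, for $y\in(\R^d)^N$, the supremum defining $u_N^k(r,y)$ is attained at some $x\in(\R^d)^N$, where $ND_xu_N(r,x)=k_r(x-y)$. By (a),
\[
\E\,u_N^k(r+h,\xi_h^y)-u_N^k(r,y)\geq\E\,u_N(r+h,\xi_h^x)-u_N(r,x).
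\]
Divide by $h$ and use \eqref{duhamel}. For fixed $N$, the right-hand side is bounded, and it tends to $H(r,x,k_r(x-y))$ as $h\downarrow0$.

This limit is bounded uniformly in $N$. Moreover, when $\W([y],\nu_r)$ is small, $x$ is $\eta$-optimal at a lift of $\nu_r$ nearest to $y$. By \eqref{H1}, for each $\eps>0$ there is thus a constant $C$, independent of $N$ and of the trajectory, such that
\[
H(r,x,k_r(x-y))\geq c-\eps-C\,\W([y],\nu_r).
\]
Choose $y_0$ such that $[y_0]$ is a point of $\M_N$ nearest to $\nu_s$. By the Markov property and Fatou's lemma, the continuous function $r\mapsto\E\,u_N^k(r,\xi^{y_0}_{r-s})$ has a lower right Dini derivative at least equal to $c-\eps-C\,\E\W([\xi^{y_0}_{r-s}],\nu_r)$. Therefore
\[
\E\,u_N^k(t,\xi^{y_0}_{t-s})\geq u_N^k(s,y_0)+(c-\eps)(t-s)-C\int_s^t\E\W([\xi^{y_0}_{r-s}],\nu_r)\,dr .
\]
By (b) and the compactness of $\M$, the expected distances tend to $0$, uniformly in $r$ and in the trajectory. Since $u_N^k$ is uniformly Lipschitz in space and $\eps$ is arbitrary, \eqref{mild} holds up to a uniform $o(1)$. The same argument applies to $-u_N$, and we conclude by Theorem \ref{thm:stab}.
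\end{proof}

We end with the application to large deviations. Consider on $(\T^d)^N$ the diffusion
\[
d\xi_t=b_N(\xi_t)\,dt+\sigma_N\,dB_t,
\]
where $\sigma_N>0$ and $a_N:=N/\sigma_N^2\to\infty$. The drift $b_N$ is smooth, periodic and equivariant under permutations of the particles. The only bound we require uniformly in $N$ is
\[
(b_N(x)-b_N(y))\cdot(x-y)\leq\kappa|x-y|^2\quad\text{for all }x,y\in(\R^d)^N .
\]
In particular, $b_N$ need not be a gradient, nor of mean field type.

\begin{corollary}
Assume the law of large numbers {\rm(b)}, and let $[x^N]\to\mu$. Then $[\xi_T^{x^N}]$ satisfies a large deviation principle with speed $a_N$ and rate function
\[
I(\nu)=\sup_{g\in C(\M)}\big\{U_g(0,\mu)-g(\nu)\big\},
\]
where $U_g$ is the solution to \eqref{hj} with $H=\frac12\|P\|^2$ and terminal value $g$. In particular, $I$ depends on the dynamics only through the limit semigroup.
\end{corollary}

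\begin{proof}
Driving two solutions by the same Brownian motion gives (a). Let $g_N$ be smooth and symmetric, with $\sup_x|g_N(x)-g([x])|\to0$. The function
\[
u_N(t,x)=-\frac1{a_N}\log\E\exp\big(-a_Ng_N(\xi^x_{T-t})\big)
\]
is smooth, symmetric and bounded by $\sup|g_N|$. If $L_N$ is the generator of $\xi$, it satisfies
\[
\partial_tu_N+L_Nu_N=\tfrac N2|D_xu_N|^2=\tfrac12\|ND_xu_N\|^2 .
\]
So \eqref{duhamel} holds by It\^o's formula, and Theorem \ref{thm:part} gives
\[
\lim_{N\to\infty}-\frac1{a_N}\log\E\exp\big(-a_Ng([\xi_T^{x^N}])\big)=U_g(0,\mu)
\]
for every $g\in C(\M)$. Since $\M$ is compact, Bryc's theorem \cite[Theorem 4.4.2]{DZ} shows that this convergence implies the large deviation principle with rate function $I$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Alv} O. Alvarez. Bounded-from-below solutions of Hamilton-Jacobi equations. \emph{Differential Integral Equations} 10 (1997).

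\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BS} G. Barles, P. E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.} 4 (1991).

\bibitem{BL} C. Bertucci, P.-L. Lions. Non-linear Stegall's lemma and general Hamilton-Jacobi-Bellman equations on Wasserstein spaces. arXiv:2606.31297.

\bibitem{BL2} C. Bertucci, P.-L. Lions. An approximation of the squared Wasserstein distance and an application to Hamilton-Jacobi equations. arXiv:2409.11793.

\bibitem{BLS} C. Bertucci, P.-L. Lions, P. E. Souganidis. Optimal control of the Dyson equation. arXiv:2610.06460.

\bibitem{BV} P. Biane, D. Voiculescu. A free probability analogue of the Wasserstein metric on the trace-state space. \emph{Geom. Funct. Anal.} 11 (2001).

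\bibitem{BBL} F. Bolley, Y. Brenier, G. Loeper. Contractive metrics for scalar conservation laws. \emph{J. Hyperbolic Differ. Equ.} 2 (2005).

\bibitem{BP} J. M. Borwein, D. Preiss. A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions. \emph{Trans. Amer. Math. Soc.} 303 (1987).

\bibitem{CSS} G. Cavagnari, G. Savar\'e, G. E. Sodini. A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces. arXiv:2305.05211.

\bibitem{CeL} E. C\'epa, D. L\'epingle. Brownian particles with electrostatic repulsion on the circle: Dyson's model for unitary random matrices revisited. \emph{ESAIM Probab. Stat.} 5 (2001).

\bibitem{CKT} G. Conforti, R. Kraaij, D. Tonon. Hamilton-Jacobi equations for controlled gradient flows: the comparison principle. \emph{J. Funct. Anal.} 284 (2023).

\bibitem{Cos} A. Cosso, F. Gozzi, I. Kharroubi, H. Pham, M. Rosestolato. Master Bellman equation in the Wasserstein space: uniqueness of viscosity solutions. \emph{Trans. Amer. Math. Soc.} 377 (2024).

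\bibitem{CL} M. G. Crandall, P.-L. Lions. Hamilton-Jacobi equations in infinite dimensions, VI: nonlinear $A$ and Tataru's method refined. In \emph{Evolution equations, control theory, and biomathematics}, Dekker, 1994.

\bibitem{DJS} S. Daudin, J. Jackson, B. Seeger. Well-posedness of Hamilton-Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise. \emph{Comm. Partial Differential Equations} 50 (2025).

\bibitem{DS} S. Daudin, B. Seeger. A comparison principle for semilinear Hamilton-Jacobi-Bellman equations in the Wasserstein space. \emph{Calc. Var. Partial Differential Equations} 63 (2024).

\bibitem{DZ} A. Dembo, O. Zeitouni. \emph{Large deviations techniques and applications}. Second edition, Springer, 1998.

\bibitem{FKa} J. Feng, M. Katsoulakis. A comparison principle for Hamilton-Jacobi equations related to controlled gradient flows in infinite dimensions. \emph{Arch. Ration. Mech. Anal.} 192 (2009).

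\bibitem{FKu} J. Feng, T. G. Kurtz. \emph{Large deviations for stochastic processes}. American Mathematical Society, 2006.

\bibitem{FV} P. Fima, S. Vaes. HNN extensions and unique group measure space decomposition of II$_1$ factors. \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{GJNP} W. Gangbo, D. Jekel, K. Nam, A. Z. Palmer. Viscosity solutions in non-commutative variables. arXiv:2502.17329.

\bibitem{GJNS} W. Gangbo, D. Jekel, K. Nam, D. Shlyakhtenko. Duality for optimal couplings in free probability. \emph{Comm. Math. Phys.} 396 (2022).

\bibitem{Ish} H. Ishii. Perron's method for Hamilton-Jacobi equations. \emph{Duke Math. J.} 55 (1987).

\bibitem{LL} J.-M. Lasry, P.-L. Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55 (1986).

\bibitem{SY} H. M. Soner, Q. Yan. Viscosity solutions for McKean-Vlasov control on a torus. \emph{SIAM J. Control Optim.} 62 (2024).

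\bibitem{Tan} H. Tanaka. Probabilistic treatment of the Boltzmann equation of Maxwellian molecules. \emph{Z. Wahrsch. Verw. Gebiete} 46 (1978).

\bibitem{Tat} D. Tataru. Viscosity solutions of Hamilton-Jacobi equations with unbounded nonlinear terms. \emph{J. Math. Anal. Appl.} 163 (1992).

\end{thebibliography}

\end{document}
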